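\documentclass[11pt]{amsart}
\usepackage{amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\uin}{u_{\mathrm{in}}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Recovery of a nonlinearity by pointwise estimates]{Recovery of a nonlinearity in the semilinear wave equation by pointwise estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'a Barreto and Stefanov proved that high-frequency waves of amplitude $\sim1$ determine an odd nonlinearity in $u_{tt}-\Delta u+f(x,u)=0$, in two and three space dimensions. We give a short proof which treats complex and real waves together. It consists of two explicit correctors and one contraction in $L^\infty$, and it estimates no derivative of the solution. For polynomial $f$, we show that the solution can blow up before it is measured, and we recover the top coefficient from a layer behind the leading edge of the wave, where the solution always exists.
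\end{abstract}
\maketitle

\section{Introduction}
Let $u$ solve
\begin{equation}\label{pde}
\Box u+f(x,u)=0,\qquad \Box=\p_t^2-\Delta,\quad x\in\R^n,\quad n=2,3,
\end{equation}
with a smooth nonlinearity $f$ having compact support in $x$. The inverse problem is to find $f$ from waves which have crossed that support. S\'a Barreto and Stefanov \cite{SS} solved it for
\begin{equation}\label{odd}
f(x,u)=f_0(x,|u|^2)u,
\end{equation}
using incident waves of wavelength $\sim h$ and amplitude $\sim1$. The purpose of this note is to give a simpler proof of their result.

Earlier methods rely on small waves \cite{KLU,LUW}, which see the Taylor series of $f$ at $u=0$, or on large ones \cite{SS-cubic}. For waves of amplitude $\sim1$, the formal expansion is easy to find, and the difficulty is to show that a true solution lies close to it. In \cite{SS}, this is done by an $H^2$ stability estimate and Sobolev embedding. Each derivative costs a factor $h^{-1}$, so the expansion is first continued to high order. A well-posedness theory in Sobolev spaces is needed as well. For real waves, the harmonics are then separated, and $f_0$ is found from a Chebyshev series or from an Abel equation.

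Our proof rests on three observations. First, the forward fundamental solution of $\Box$ is a positive measure when $n=2,3$. A residual of size $h^2$ in $L^\infty$ therefore causes an error of size $h^2$ in $L^\infty$, however fast it oscillates, and two correctors are enough. Second, for odd $f$ all terms change sign when the phase is shifted by $\pi$. Hence one integral over half a period solves the transport equations for all harmonics at once. Third, the derivative of the first corrector with respect to the phase is half the X-ray transform of $f$ itself, so the harmonics need not be separated. The tools are classical; their sources are given in section~\ref{sec_disc}.

\smallskip
\textbf{Setup and main results.}
The functions $u$ and $f$ are either both real or both complex valued, and smoothness on $\C=\R^2$ is meant in the real sense. Fix $0\le\chi\in C_0^\infty((-\delta,\delta))$ with $K:=\max\chi>0$. We assume that $f(x,0)=0$, and that $f(x,u)=0$ for $|x|\ge R$, $|u|\le K$. For $\omega\in S^{n-1}$ and $0<h\le1$, the incident wave $\uin$ is one of
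\[
\uin^\C=\chi(\phi)e^{\i\phi/h},\qquad \uin^\R=\chi(\phi)\cos(\phi/h),\qquad\text{where }\phi=-t+x\cdot\omega .
\]
The initial condition is
\begin{equation}\label{ic}
u=\uin\quad\text{for } t<t_0:=-R-\delta .
\end{equation}
Note that $f(x,\uin)=0$ for $t\le t_0$, because then $|x|<R$ implies $\phi>\delta$.

Fix $T>R+\delta$ and let $Q=(-\infty,T]\times\R^n$. A bounded solution is a function $u\in L^\infty(Q)$ satisfying \eqref{ic} and, in the sense of distributions, \eqref{pde}. It is continuous by Lemma~\ref{lem}, so we can define the data
\[
\Lambda(\uin)=u(T,x),\qquad |\tau|\le\delta,\qquad\text{where }\tau:=-T+x\cdot\omega .
\]
We denote the X-ray transform of a function $g(x,p)$ with a parameter $p$ by
\[
Xg(x,\omega,p)=\int_\R g(x+s\omega,p)\,\d s .
\]
The remainders in the next two theorems are uniform in $x$ and $\omega$. We begin with \cite[Theorem~1.1]{SS}.

\begin{theorem}\label{thm_C}
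Let \eqref{odd} hold for $|u|\le K$, with $f_0$ smooth, and let $\uin=\uin^\C$. For small $h$, the problem \eqref{pde}, \eqref{ic} has exactly one bounded solution, and the following holds.

(a) The data have the expansion
\begin{equation}\label{expC}
\Lambda(\uin^\C)=e^{\i\tau/h}\chi(\tau)\Big(1-\frac{\i h}{2}Xf_0\big(x,\omega,\chi^2(\tau)\big)\Big)+O(h^2).
\end{equation}

(b) For each $\omega$, the term of order $h$ determines $Xf_0(\,\cdot\,,\omega,p)$ for all $p\in[0,K^2]$.

(c) The data for all $\omega$ and all small $h$ determine $f_0$ on $\R^n\times[0,K^2]$.
\end{theorem}

The sign in \eqref{expC} agrees with \cite[Proposition~2.1]{SS}; the plus sign in \cite[Theorem~1.1]{SS} is a misprint.

To state the real counterpart, \cite[Theorem~1.2]{SS}, let $T_k(\cos\theta)=\cos k\theta$ be the Chebyshev polynomials, and for odd $k$ set
\begin{equation}\label{gamma}
\gamma_k(x,M)=\frac4\pi\int_0^1 f_0(x,M^2q^2)\,q\,T_k(q)\frac{\d q}{\sqrt{1-q^2}} .
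\end{equation}

\begin{theorem}\label{thm_R}
Let \eqref{odd} hold for $|u|\le K$, with $f_0$ smooth, and let $\uin=\uin^\R$. For small $h$, the problem \eqref{pde}, \eqref{ic} has exactly one bounded solution, and the following holds.

(a) The data have the expansion
\begin{equation}\label{expR}
\Lambda(\uin^\R)=\chi(\tau)\cos\frac\tau h+h\chi(\tau)\sum_{k\ge1,\ \mathrm{odd}}\frac1{2k}\sin\frac{k\tau}{h}\,X\gamma_k\big(x,\omega,\chi(\tau)\big)+O(h^2).
\end{equation}

(b) The term of order $h$, known for all $\omega$ as $h\to0$, determines $f_0$ on $\R^n\times[0,K^2]$.
\end{theorem}

Theorem~1.3 of \cite{SS} concerns polynomials which need not be odd. It asserts that a bounded solution exists up to time $T$, and that the data determine the top coefficient. The existence assertion is false in that generality, see section~\ref{sec_blow}. The recovery assertion holds in the following form. Set
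\[
b=\max\supp\chi,\qquad Q_a=Q\cap\{\phi>a\} .
\]

\begin{theorem}\label{thm_P}
Let $f$ be real and equal to $\alpha_1(x)u+\dots+\alpha_m(x)u^m$ for $|u|\le K$, with $m\ge2$, and let $\uin=\uin^\R$. There is $a\in(-\delta,b)$, independent of $h$ and $\omega$, such that \eqref{pde}, \eqref{ic} has exactly one bounded solution in $Q_a$. Its values at $t=T$, $a<\tau<b$, known for all $\omega$ as $h\to0$, determine $\alpha_m$. In particular, $\Lambda(\uin^\R)$ determines $\alpha_m$ whenever it is defined for small $h$.
\end{theorem}

Theorems~\ref{thm_C} and~\ref{thm_R} are proved in section~\ref{sec_odd}, which depends only on the contraction lemma in the appendix. Section~\ref{sec_poly} deals with polynomials. Some extensions are noted in section~\ref{sec_rem}, and related work is discussed in section~\ref{sec_disc}.

\section{Odd nonlinearities. Complex and real incident waves}\label{sec_odd}
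Write $\uin=\chi(\phi)\rho(\phi/h)$, where $\rho(\theta)$ is $e^{\i\theta}$ or $\cos\theta$. In both cases, $|\rho|\le1$ and $\rho(\theta+\pi)=-\rho(\theta)$.

\subsection{Geometric optics}
\begin{proposition}\label{prop}
Let $f(x,-u)=-f(x,u)$ for $|u|\le K$. For small $h$, the problem \eqref{pde}, \eqref{ic} has exactly one bounded solution, and
\begin{equation}\label{exp}
\Lambda(\uin)=\uin(T,x)+hW(x,\omega,\tau/h)+O(h^2)
\end{equation}
uniformly in $x$ and $\omega$, where
\begin{equation}\label{W}
W(x,\omega,\theta)=\frac14\int_{\theta-\pi}^{\theta}Xf\big(x,\omega,\chi(\tau)\rho(\vartheta)\big)\,\d\vartheta .
\end{equation}
\end{proposition}

\begin{proof}
For a function $U(t,x,\theta)$, write $[U]=U(t,x,\phi/h)$. Since $|\omega|=1$, the chain rule gives
\begin{equation}\label{chain}
\Box[U]=\big[\Box U-2h^{-1}L\p_\theta U\big],\qquad L:=\p_t+\omega\cdot\nabla_x ,
\end{equation}
where on the right $\Box$ acts with $\theta$ fixed.

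Let $\mathcal A$ be the space of smooth functions $G$ on $Q\times\R$ which are bounded with each of their derivatives, vanish for $t\le t_0$, and satisfy $G(t,x,\theta+\pi)=-G(t,x,\theta)$. For $G\in\mathcal A$, set
\[
JG(t,x,\theta)=\frac14\int_{-\infty}^0\int_{\theta-\pi}^{\theta}G(t+s,x+s\omega,\vartheta)\,\d\vartheta\,\d s .
\]
Only $s\in[t_0-T,0]$ contributes, so $JG\in\mathcal A$. Moreover,
\begin{equation}\label{J}
2L\p_\theta JG=\tfrac12\big(G(t,x,\theta)-G(t,x,\theta-\pi)\big)=G .
\end{equation}

With $f'$ denoting the real differential of $f$ in $u$, define
\[
U_0=\chi(\phi)\rho(\theta),\qquad U_1=Jf(x,U_0),\qquad U_2=J\big(\Box U_1+f'(x,U_0)U_1\big).
\]
On $\{|u|\le K\}$, where $U_0$ takes its values, $f$ is odd and hence $f'$ is even. Also, $f(x,U_0)=0$ for $t\le t_0$. Thus both arguments of $J$ lie in $\mathcal A$, and so do $U_1$ and $U_2$, with bounds uniform in $\omega$.

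Let $V=U_0+hU_1+h^2U_2$ and $v=[V]$. Then $v=\uin$ for $t<t_0$, and $|v|\le K+O(h)$. Since $\Box U_0=LU_0=0$, we get from \eqref{chain}, \eqref{J} and Taylor's formula that
\[
\Box v+f(x,v)=\big[f(x,V)-f(x,U_0)-hf'(x,U_0)U_1+h^2\Box U_2\big]=O(h^2)
\]
uniformly in $Q$. By Lemma~\ref{lem} with $M=K+1$, for small $h$ there is exactly one bounded solution, and
\[
u=v+O(h^2)=\uin+h[U_1]+O(h^2).
\]
Finally, let $t=T$ and $|\tau|\le\delta$. Then $x\cdot\omega>R$, so $|x+s\omega|>R$ for $s\ge0$, and the $s$-integral defining $U_1$ may be extended to $\R$. As $\phi=\tau$ along the ray, $U_1=W$ there.
\end{proof}

\subsection{The complex wave. Proof of Theorem~\ref{thm_C}}
By \eqref{odd}, the integrand in \eqref{W} is $e^{\i\vartheta}\chi(\tau)Xf_0(x,\omega,\chi^2(\tau))$. Since $\int_{\theta-\pi}^\theta e^{\i\vartheta}\,\d\vartheta=-2\i e^{\i\theta}$, Proposition~\ref{prop} gives existence, uniqueness and (a).

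Given $p\in(0,K^2]$, choose $\tau$ with $\chi^2(\tau)=p$. Every line of direction $\omega$ meets the hyperplane $x\cdot\omega=T+\tau$, and on that hyperplane
\[
Xf_0(x,\omega,p)=\lim_{h\to0}\frac{2\i}{h}\bigg(\frac{\Lambda(\uin^\C)}{\uin^\C(T,x)}-1\bigg).
\]
The value at $p=0$ follows by continuity, which proves (b). Part (c) follows from the Fourier slice identity
\begin{equation}\label{slice}
\hat f_0(\xi,p)=\int_{\omega^\perp}e^{-\i x\cdot\xi}Xf_0(x,\omega,p)\,\d x,\qquad \xi\perp\omega,
\end{equation}
since every $\xi$ is orthogonal to some $\omega$. \qed

\subsection{The real wave. Proof of Theorem~\ref{thm_R}}
Existence and uniqueness are again contained in Proposition~\ref{prop}. For $0\le M\le K$, the smooth function $f_0(x,M^2\cos^2\vartheta)\cos\vartheta$ is even in $\vartheta$ and changes sign under $\vartheta\mapsto\vartheta+\pi$. Its Fourier series thus contains only $\cos k\vartheta$ with $k$ odd, and the substitution $q=\cos\vartheta$ identifies the coefficients with \eqref{gamma}. Hence
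\[
f(x,M\cos\vartheta)=M\sum_{k\ge1,\ \mathrm{odd}}\gamma_k(x,M)\cos k\vartheta ,
\]
with uniform convergence and all terms supported in $|x|\le R$. Insert this in \eqref{W} and use $\int_{\theta-\pi}^\theta\cos k\vartheta\,\d\vartheta=\frac2k\sin k\theta$ for odd $k$. This proves (a).

For (b), fix $\tau$ with $\chi(\tau)=K$, and $x$ with $x\cdot\omega=T+\tau$. Given $\theta$, choose $\sigma\in[0,2\pi)$ with $\tau/h+\sigma\equiv\theta$ modulo $2\pi$. For small $h$, the point $x+h\sigma\omega$ lies in the measurement region. The second term of \eqref{exp} at that point, divided by $h$, is $W(x+h\sigma\omega,\omega,\theta)$, which tends to $W(x,\omega,\theta)$. So $W(x,\omega,\theta)$ is known for every $\theta$. By \eqref{W},
\[
2\p_\theta W(x,\omega,\theta)=Xf(x,\omega,K\cos\theta)=K\cos\theta\;Xf_0(x,\omega,K^2\cos^2\theta).
\]
This gives $Xf_0$ for $0<p\le K^2$, and by continuity for $p=0$. Now apply \eqref{slice}. \qed

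\section{Polynomial nonlinearities, not necessarily odd}\label{sec_poly}
In this section $u$ is real and $\uin=\uin^\R$. We use the positive solution operator $E$ of the wave equation, see \eqref{E}.

\subsection{A quadratic example}\label{sec_blow}
Let $f=-A\beta(x)u^2$, where $A>0$, $0\le\beta\in C_0^\infty(\{|x|<R\})$, and $\beta=1$ near $0$. Fix $\omega$. We show that if $A$ is large, then for all small $h$ there is no bounded solution in $Q$.

Choose a real $\zeta\in C_0^\infty(\{t<T\})$ with $\beta=1$ on $\supp\zeta$ and $\zeta\chi(\phi)\not\equiv0$. A bump function at $(-\tau_0,0)$, where $\chi(\tau_0)=K$, will do. We have $\Box(\zeta^4)=\zeta^2\eta$ with $\eta\in C_0^\infty$. If $u$ is a bounded solution, testing \eqref{pde} against $\zeta^4$ gives
\[
A\|\zeta^2u\|_{L^2}^2=\int\zeta^2u\,\eta\,\d t\,\d x,\qquad\text{hence}\qquad \|\zeta^2u\|_{L^2}\le\|\eta\|_{L^2}/A .
\]
On the other hand, $u=\uin+AE(\beta u^2)\ge\uin$. The mean value of $\max(\cos\theta,0)^2$ is $1/4$, so
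\[
\|\zeta^2u\|_{L^2}\ge\|\zeta^2\max(\uin,0)\|_{L^2}\longrightarrow\tfrac12\|\zeta^2\chi(\phi)\|_{L^2}>0\quad\text{as }h\to0 .
\]
The two bounds are incompatible when $A$ is large and $h$ is small.

\subsection{The inverse problem. Proof of Theorem~\ref{thm_P}}
As $a\uparrow b$, both $\uin$ and $f(x,\uin)$ tend to zero in $L^\infty(Q_a)$, uniformly in $h$ and $\omega$. For $a$ close to $b$, Lemma~\ref{lem} with $v=\uin$ and $M=K$ therefore gives a unique bounded solution $u$ in $Q_a$, and $|u|\le K$. By uniqueness, a bounded solution in $Q$, if there is one, restricts to $u$.

Let $F=f(x,u)$ in $Q_a$ and $F=0$ elsewhere in $Q$. Set $z=-EF$, so that $z=u-\uin$ in $Q_a$. Then $z$ is bounded and supported in a compact subset of $Q$, uniformly in $h$. The energy inequality for $\Box$ gives
\[
\|\nabla_{t,x}z(t)\|_{L^2}\le\int_{t_0}^T\|F(s)\|_{L^2}\,\d s\le C .
\]
Hence, for a polynomial $P$, an integer $j\neq0$, and $g$ bounded in $C^1(\R^n)$ with support in a fixed ball, one integration by parts yields
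\begin{equation}\label{osc}
\int g(x)P(z(t,x))e^{\i jx\cdot\omega/h}\,\d x=O(h),\quad\text{uniformly in }t\le T.
\end{equation}

Take $\psi\in C_0^\infty(\{y:\ a<y\cdot\omega<b\})$ and put
\[
\Phi(t,x)=\psi(x-t\omega)e^{-\i m\phi/h},\qquad \Psi(t,x)=\Phi(t,x)-\Phi(2T-t,x).
\]
At $t=T$ we have $\Psi=0$ and $\Psi_t=2\Phi_t$. For $t\le T$, the reflected term is supported in $x\cdot\omega>T-\delta>R$, where $F=0$. Green's formula thus reads
\begin{equation}\label{green}
2\int z(T,x)\Phi_t(T,x)\,\d x=\int_QF\Phi\,\d t\,\d x+\int_Qz\,\Box\Psi\,\d t\,\d x .
\end{equation}
By \eqref{chain}, $\Box\Phi=e^{-\i m\phi/h}\Box(\psi(x-t\omega))$, so the last integral is $O(h)$ by \eqref{osc}. Also by \eqref{osc}, replacing $\Phi_t$ with $\i m\Phi/h$ on the left causes an error $O(h)$. On $\supp\Phi$,
\[
F=\sum_{j=1}^m\alpha_j\big(z+\chi(\phi)\cos(\phi/h)\big)^j=\sum_{|k|\le m}c_ke^{\i k\phi/h},
\]
where the $c_k$ are polynomials in $z$, $\chi(\phi)$ and the $\alpha_j$, and $c_m=2^{-m}\alpha_m\chi^m(\phi)$. By \eqref{osc}, the terms with $k\ne m$ contribute $O(h)$ to \eqref{green}. Substituting $y=x-t\omega$ in the remaining term, we obtain
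\[
\frac{2\i m}{h}\int(u-\uin)(T,x)\Phi(T,x)\,\d x=2^{-m}\int\psi(y)\chi^m(y\cdot\omega)X\alpha_m(y,\omega)\,\d y+O(h).
\]
Since $\psi$ is arbitrary and $\chi>0$ on some subinterval of $(a,b)$, this determines $X\alpha_m$, and then $\alpha_m$ as in \eqref{slice}. \qed

\section{Remarks}\label{sec_rem}
The nonlinearity may depend on $t$, as it does in the journal version of \cite{SS}. If the support conditions hold uniformly in $t$, the proofs of Lemma~\ref{lem} and Proposition~\ref{prop} are unchanged. In \eqref{W}, $Xf$ becomes the light ray transform $\int f(T+s,x+s\omega,\,\cdot\,)\,\d s$.

For real $f$ which is not odd, a bounded solution does exist in all of $Q$ if the zeroth harmonic of \cite{SS} exists there. Indeed, suppose that $w$ is smooth in $Q$, vanishes for $t\le t_0$, and that $G=\Box w+f(x,w+U_0)$ has mean zero in $\theta$. Then $w$ has compact support in $Q$, and
\[
U_1=\frac12\int_{-\infty}^0\int_0^\theta G(t+s,x+s\omega,\vartheta)\,\d\vartheta\,\d s
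\]
is periodic in $\theta$ and solves $2L\p_\theta U_1=G$. By \eqref{chain}, $v=[w+U_0+hU_1]$ has residual $O(h)$. For small $h$, Lemma~\ref{lem} gives a bounded solution $u=\uin+w+O(h)$.

\section{Discussion}\label{sec_disc}
Theorems~\ref{thm_C} and~\ref{thm_R} and the choice of the probing waves are due to S\'a Barreto and Stefanov \cite{SS}. We also follow them in truncating the nonlinearity and in reading $\alpha_m$ off the highest harmonic. Periodic profiles $U(t,x,\theta)$ are standard in nonlinear geometric optics \cite{Rauch}, and the restriction to odd harmonics for odd nonlinearities appears, for example, in \cite{DJMR}.

An alternative to the Sobolev estimates of \cite{SS} is to apply a general justification theorem, such as that of Gu\`es \cite{Gues}; see also \cite{Rauch}. Nathe and S\'a Barreto \cite{NS} recently took this route for null forms. It too needs a high order approximate solution, and it rests on Gagliardo--Nirenberg inequalities. In return it covers all dimensions and nonlinearities containing $\nabla u$, which Lemma~\ref{lem} does not.

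Pointwise arguments with the positive fundamental solution go back to Keller \cite{Keller}, J\"orgens \cite{Jorgens} and John \cite{John}, and Lemma~\ref{lem} is an argument of that kind. Carles and Rauch \cite{CR} justified geometric optics in $L^\infty$ for spherical pulses in three dimensions. The upper bound in section~\ref{sec_blow} comes from the test function method \cite{MP}.

Similar recovery results are known for other data. Romanov \cite{Romanov} reduces the recovery of $f(x,u)$ in $\R^3$ to X-ray tomography, using plane waves with a sharp front and solving the equation near that front. Polynomials are treated this way in \cite{RB}. The restriction to $Q_a$ in Theorem~\ref{thm_P} is in the same spirit.

\appendix
\section{Bounded solutions of semilinear wave equations}
Let $-\infty\le a<\infty$. Section~\ref{sec_odd} uses only $Q_{-\infty}=Q$.

We recall the formulas of Kirchhoff and Poisson, combined with Duhamel's principle \cite[\S2.4]{Evans}. If $F\in L^\infty(Q_a)$ vanishes for $t<t_0$, then the only solution of $\Box z=F$ in $Q_a$ which vanishes for $t<t_0$ is
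\begin{equation}\label{E}
EF(t,x)=\int_0^\infty s\int_{|y|\le1}F(t-s,x+sy)\,\d\mu(y)\,\d s .
\end{equation}
Here $\mu$ is a probability measure: the normalized area of the unit sphere if $n=3$, and $(2\pi)^{-1}(1-|y|^2)^{-1/2}\d y$ if $n=2$. The integration stays in $Q_a$ because $\phi(t-s,x+sy)\ge\phi(t,x)$. The statement for distributional solutions follows from the smooth one by mollification.

\begin{lemma}\label{lem}
The problem \eqref{pde}, \eqref{ic} has at most one bounded solution in $Q_a$, and any such solution is continuous. For each $M\ge K$ there is $C$, depending only on $f$, $M$ and $T-t_0$, with the following property. If $v$ satisfies \eqref{ic}, and $r:=\Box v+f(x,v)$ satisfies
\[
\|v\|_{L^\infty(Q_a)}+C\|r\|_{L^\infty(Q_a)}\le M,
\]
then a bounded solution $u$ exists in $Q_a$, and $\|u-v\|_{L^\infty(Q_a)}\le C\|r\|_{L^\infty(Q_a)}$.
\end{lemma}

\begin{proof}
Let $f_M(x,u)=f(x,u)$ for $|u|\le M$ and $f_M(x,u)=f(x,Mu/|u|)$ otherwise. This function is bounded, and Lipschitz in $u$ with some constant $\ell$. Set $\lambda=\sqrt{\ell+1}$. On bounded functions vanishing for $t<t_0$, use the equivalent norm $\|z\|=\|e^{-\lambda(t-t_0)}z\|_{L^\infty(Q_a)}$. By \eqref{E},
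\[
\|EF\|\le\|F\|\int_0^\infty se^{-\lambda s}\,\d s=\frac{\|F\|}{\ell+1}.
\]
Hence $Nu=\uin-Ef_M(x,u)$ is a contraction, with constant $\ell/(\ell+1)$, on the complete metric space of bounded functions satisfying \eqref{ic}. Its fixed point $u_M$ is continuous, being the uniform limit of $N^j\uin$. A function in that space with $|u|\le M$ solves \eqref{pde} if and only if $u=Nu$. Every bounded solution therefore equals $u_M$ for all large $M$, which proves the first assertion.

For $v$ as in the statement, $r=0$ for $t<t_0$ and $v=Nv+Er$. Thus
\[
\|u_M-v\|\le\frac{\ell}{\ell+1}\|u_M-v\|+\frac{\|r\|}{\ell+1},\qquad\text{that is,}\qquad\|u_M-v\|\le\|r\| .
\]
This is the claimed estimate, with $C=e^{\lambda(T-t_0)}$. It implies $|u_M|\le M$, so $u_M$ solves \eqref{pde}.
\end{proof}

\end{document}
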